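\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Rp}{\mathbb{R}_+^k}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{The index of commuting completely positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an index formula for $k$ commuting spatial semigroups of
completely positive maps on $B(H)$, with arbitrary generators. There
are positive operators $J_1,\ldots,J_k$ such that the product of the
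semigroups, run at speeds $a_1,\ldots,a_k$, has Powers--Arveson index
equal to the rank of $\sum a_iJ_i$. For semigroups of endomorphisms
these operators commute. As a consequence we find all the index
functions that occur. For unital completely positive semigroups they
are the dimension functions of $k$-tuples of subspaces. For
$E_0$-semigroups of finite index they are characterized by alternating
inequalities of Brehmer type.

\textbf{key words and phrases.} CP-semigroups, $E_0$-semigroups,
product systems, subproduct systems, units, index.
\end{abstract}

\section{Introduction}\label{intro}

A CP-semigroup on $B(H)$ is a continuous one-parameter semigroup
$\Phi=\{\Phi_t\}$ of normal, contractive, completely positive maps. It
is an $E_0$-semigroup if the maps are unital $^*$-endomorphisms. A
unit of $\Phi$ is a strongly continuous semigroup $\{T_t\}$ of
operators on $H$ such that, for some constant $c$, all the maps
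$e^{ct}\Phi_t-T_t(\cdot)T_t^*$ are completely positive. If units
exist, $\Phi$ is called spatial. They then give rise to a Hilbert
space whose dimension is the index, $\ind(\Phi)$. (The details are
recalled in Section~\ref{prel}.)

The index of an $E_0$-semigroup goes back to Powers \cite{P2} and
Arveson \cite{A1}. It classifies the CCR flows up to cocycle conjugacy
and is additive under tensor products \cite{A2}. It was extended to
CP-semigroups by Bhat \cite{Bh} and Arveson \cite{A3}. When the
generator is bounded, the index can be read off from its Lindblad form
\cite[Theorem 2.3]{A4}. When the generator is unbounded there need not
be such a form, and there may be no units at all \cite{P1}.

Several commuting maps lead to product systems in several parameters.
In \cite{S1}, Solel used product systems over $\mathbb{Z}_+^2$ to
dilate a commuting pair of CP maps. In \cite{S2}, he showed that a
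representation of a product system over $\mathbb{Z}_+^k$ has a regular
isometric dilation exactly when it satisfies alternating inequalities
like those of Brehmer \cite{Br}. Shalit \cite{Sh1} took this program
to continuous time and dilated strongly commuting pairs of unital
CP-semigroups to commuting pairs $(\alpha,\beta)$ of $E_0$-semigroups.
In \cite{Sh2} he identified $\alpha$ and $\beta$ up to cocycle
conjugacy, and left open the nature of the products
$\{\alpha_{at}\beta_{bt}\}$.

Here we study the index of such products, for arbitrary commuting
CP-semigroups $\Phi^{(1)},\ldots,\Phi^{(k)}$. For $a\in\Rp$, let
$\ind(a)$ be the index of
$\{\Phi^{(1)}_{a_1t}\cdots\Phi^{(k)}_{a_kt}\}_{t\geq0}$. In
Theorem~\ref{main} we prove that, if each $\Phi^{(i)}$ is spatial,
there are positive operators $J_1,\ldots,J_k$ with sum $I$ such that
\begin{equation}\label{formula}
\ind(a)=\rank(a_1J_1+\cdots+a_kJ_k),\qquad a\in\Rp .
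\end{equation}
In particular, the index depends only on which of the speeds $a_i$ are
nonzero, and two commuting semigroups satisfy
\begin{equation}\label{two}
\max\{\ind(\Phi),\ind(\Phi')\}\leq\ind(\Phi\Phi')\leq
\ind(\Phi)+\ind(\Phi').
\end{equation}
For bounded generators such statements can be obtained from \cite{A4}
by adding the generators, and for tensor products they follow from the
addition formula. As far as we know, (\ref{two}) is new in general,
even for $E_0$-semigroups.

In Theorem~\ref{comm} we show that the $J_i$ commute when the maps are
endomorphisms. There are no further restrictions on the index. Write
$r(u)$ for the index of the product of the $\Phi^{(i)}$, $i\in u$. By
Corollary~\ref{cpcase}, the functions $r$ that come from spatial
unital CP-semigroups are those of the form
$r(u)=\dim\bigvee_{i\in u}K_i$, for subspaces $K_i$ of a separable
Hilbert space. By Corollary~\ref{ecase}, an integer valued $r$ with
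$r(\emptyset)=0$ comes from $E_0$-semigroups if and only if
\begin{equation}\label{alt}
\sum_{u\subseteq v}(-1)^{|u|+1}\,r(u\cup v^c)\geq0
\qquad\text{for all }\emptyset\neq v\subseteq\{1,\ldots,k\}.
\end{equation}
The two classes agree for $k\leq2$ and differ for $k\geq3$. We do not
discuss whether the products are completely spatial.

The main difficulty is that a product of units of two commuting
semigroups need not be a semigroup. Units defined on the whole cone
may not exist \cite{Su}, and the index built from them (see
\cite{SaS}) is a different invariant. In their place we construct
approximate units on the cone, which we call coherent families. They
are accurate enough to be tangent to a true unit along every ray, and
numerous enough to detect the whole index. They are obtained by
repeated averaging, in the spirit of Kazhdan's correction of
approximate representations \cite{K}. The estimates of
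Lemma~\ref{defect} were suggested by the use of strong subadditivity
for causal diamonds, as in \cite{C}. The last step in the proof of
Theorem~\ref{comm} is a compatibility argument familiar from the
theory of operator vessels (see \cite{SV}).

Section~\ref{prel} collects the facts that we need. Coherent families
are constructed in Section~\ref{coh}, the main theorems are proved in
Section~\ref{index}, and Section~\ref{ex} contains the examples that
show that they are sharp.

\section{Preliminaries}\label{prel}

Throughout, $H$ is a separable Hilbert space and inner products are
linear in the first variable. The rank of an operator is the dimension
of the closure of its range. We order $\Rp$ coordinatewise and write
$[0,A]=\{b:0\leq b\leq A\}$. The standard basis is $\{\bfe_i\}$,
$\bfe(u)=\sum_{i\in u}\bfe_i$ and $\one=(1,\ldots,1)$.

\begin{definition}
A CP-semigroup over $\Rp$ is a family $\Theta=\{\Theta_a\}_{a\in\Rp}$
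of normal, contractive, completely positive maps on $B(H)$ such that
$\Theta_0=id$, $\Theta_{a+b}=\Theta_a\Theta_b$ and
$a\mapsto\ip{\Theta_a(M)g}{h}$ is continuous for all $M\in B(H)$ and
$g,h\in H$.
\end{definition}

This is the same as a $k$-tuple of commuting CP-semigroups, because
their preadjoint semigroups are strongly continuous. We fix such a
$\Theta$.

The following facts are in \cite[Section 1]{A3}. Let $X(a)$ be the set
of $\xi\in B(H)$ for which $c^2\Theta_a-\xi(\cdot)\xi^*$ is completely
positive for some $c\geq0$, and let $\norm{\xi}$ be the least such
$c$. Then $X(a)$ is a Hilbert space, its norm dominates the operator
norm, and $\Theta_a=\sum\xi_i(\cdot)\xi_i^*$ for every orthonormal
basis $\{\xi_i\}$. Norms of elements of $X(a)$ will always be taken in
this Hilbert space. We have $X(0)=\mathbb{C}I$. Multiplication of
operators is a coisometry from $X(a)\otimes X(b)$ onto $X(a+b)$, and
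it is unitary if the maps $\Theta_a$ are endomorphisms. (Thus $X$ is a
subproduct system in the sense of \cite{ShS}; see also \cite{BM}.)
Using the adjoint of multiplication, we regard $X(a_1+\cdots+a_m)$ as
a subspace of $X(a_1)\otimes\cdots\otimes X(a_m)$. For $\psi$ in this
subspace,
$$\ip{\xi_1\otimes\cdots\otimes\xi_m}{\psi}=\ip{\xi_1\cdots\xi_m}{\psi}.$$

\begin{lemma}\label{cont}
Let $a_n\to a$, and suppose that $\xi_n,\xi_n'\in X(a_n)$ both
converge to $\xi$ in the weak operator topology.
\begin{enumerate}
\item[(i)] If $\liminf\norm{\xi_n}=c<\infty$, then $\xi\in X(a)$ and
$\norm{\xi}\leq c$.
\item[(ii)] If $\xi\in X(a)$ and
$\norm{\xi_n},\norm{\xi_n'}\leq\norm{\xi}$, then
$\norm{\xi_n-\xi_n'}\to0$.
\end{enumerate}
Moreover, there are vectors $w_b\in X(b)$ of norm one, defined for $b$
near $0$, such that $w_0=I$ and $w_b\to I$ strongly as $b\to0$.
\end{lemma}
\begin{proof}
The inequality $\norm{\xi}\leq c$ in $X(a)$ means that
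$$\Big\Vert\sum_jM_j\xi^*h_j\Big\Vert^2\leq
c^2\sum_{i,j}\ip{\Theta_a(M_i^*M_j)h_j}{h_i}$$
for all finite families $M_j\in B(H)$, $h_j\in H$. This gives (i).
Part (ii) follows from the parallelogram law and (i), applied to
$(\xi_n+\xi_n')/2$.

Fix $h\in H$ of norm one and let $w_b'\in X(b)$ represent the
contractive functional $\xi\mapsto\ip{\xi h}{h}$. Expanding in an
orthonormal basis, we get $\ip{w_b'g}{g'}=\ip{\Theta_b(M)h}{g'}$,
where $M=\ip{\cdot}{h}g$. Hence the contractions $w_b'$ converge to
$I$ weakly, and therefore strongly. Set $w_b=w_b'/\norm{w_b'}$.
\end{proof}

We shall often use (ii) with $\xi=I$, without comment: if
$\xi,\xi'\in X(b)$ have norm at most one and tend to $I$ as $b\to0$,
then $\norm{\xi-\xi'}\to0$ and $\ip{\xi}{\xi'}\to1$.

\begin{definition}
A unit along $a\in\Rp$ is a strongly continuous semigroup
$\{T_t\}_{t\geq0}$, with $T_0=I$, such that $T_t\in X(ta)$ and
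$\norm{T_t}\leq e^{ct}$ for some $c$. We call $a$ spatial if there is
a unit along $a$.
\end{definition}

The function $\log\norm{T_t}$ is subadditive and at most $ct$, so
$t^{-1}\log\norm{T_t}$ converges to its supremum as $t\to0$. After
multiplying $T_t$ by a real exponential, we therefore have
$\norm{T_t}\leq1$ and $\norm{T_t}=1-o(t)$. \emph{All units will be
normalized in this way.} By \cite[Theorem 2.6 and Lemma 2.14]{A3},
Arveson's covariance function $c(S,T)$ of two units along $a$
satisfies
$|e^{tc(S,T)}-\ip{S_t}{T_t}|^2\leq(1-\norm{S_t}^2)(1-\norm{T_t}^2)$.
Thus
\begin{equation}\label{cov}
\ip{S_t}{T_t}=1+t\,c(S,T)+o(t).
\end{equation}
The function $c$ defines a semi-inner product on the formal linear
combinations of units whose coefficients have sum zero. We write $K_a$
for the Hausdorff completion. By definition, $\ind(a)=\dim K_a$. Once
a reference unit $R$ is chosen, $K_a$ is spanned by the classes $[T]$
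of the formal differences $T-R$, and
$$\ip{[S]}{[T]}=c(S,T)-c(S,R)-c(R,T)+c(R,R).$$
(Normalizing $T$ does not change $[T]$.) If $\Theta$ is unital, then
$K_a$ is separable and $\ind(a)$ is the index of the minimal dilation
of $\{\Theta_{ta}\}$ \cite{A3}. If $a$ is not spatial, the convention
is that $\ind(a)=2^{\aleph_0}$.

For a vector $\xi$ we write $\omega_\xi=\ip{(\cdot)\xi}{\xi}$, and
$P_\xi$ is the projection onto $\mathbb{C}\xi$. If $\rho$ is a
functional on $B(X(B))$ and $B=p+b+q$, its \emph{restriction}
$\rho[p,b]$ is the functional on $B(X(b))$ that sends $M$ to the value
of $\rho$ at the compression of $I\otimes M\otimes I$ to
$X(B)\subseteq X(p)\otimes X(b)\otimes X(q)$. Restriction is linear
and contractive, and it preserves states. By associativity,
$\rho[p,b][p',b']=\rho[p+p',b']$.

For vectors of norm at most one, set
$d(\xi,\xi')=(1-|\ip{\xi}{\xi'}|^2)^{1/2}$. For vectors of norm one
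this equals
$\norm{P_\xi-P_{\xi'}}=\frac12\norm{\omega_\xi-\omega_{\xi'}}$, so it
satisfies the triangle inequality. That inequality persists if one of
the three vectors is shorter, since we can lengthen it in a new
orthogonal direction. Also,
$d(\xi\otimes\zeta,\xi'\otimes\zeta')\leq d(\xi,\xi')+d(\zeta,\zeta')$.

Finally, we need a local form of Hyers' stability theorem \cite{H}.
Distances in $\mathbb{T}$ are measured by arc length.

\begin{lemma}\label{phase}
Let $\mu_t\in\mathbb{T}$ be defined for small dyadic rationals
$t\geq0$, with $\mu_0=1$. Suppose that
$\beta(r)=\sup_{s+t\leq r}\operatorname{dist}(\mu_{s+t},\mu_s\mu_t)$
tends to $0$ with $r$. Then there is a character $\chi$ of the group
of dyadic rationals such that $\chi(t)\overline{\mu_t}\to1$ as
$t\to0$.
\end{lemma}
\begin{proof}
Fix a dyadic $r>0$ with $\beta=\beta(r)<1/4$ and a power $n$ of $2$.
Choose arguments $\theta_j$ of $\mu_{jr/n}$, $0\leq j\leq n$, with
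$\theta_0=0$ and $|\theta_{j+1}-\theta_j-\theta_1|\leq\beta$. The
number $\theta_{i+j}-\theta_i-\theta_j$ is within $\beta$ of
$2\pi\mathbb{Z}$, vanishes for $j=0$, and changes by at most $2\beta$
when $j$ increases by one. So its modulus is at most $\beta$. Let
$\theta_j'=\theta_j-j\theta_n/n$ and $m=\max|\theta_j'|$. Then
$|\theta_j'|\leq(m+\beta)/2$ for $j\leq n/2$, and
$|\theta_j'|\leq|\theta_{n-j}'|+\beta$ for all $j$. Hence
$m\leq3\beta$. Letting $n\to\infty$ and using the compactness of the
character group, we get a character $\chi_r$ within $3\beta(r)$ of
$\mu$ on $[0,r]$.

For $r'<r$, the principal argument of $\chi_r/\chi_{r'}$ is bounded by
$\pi/2$ on $[0,r']$. It is therefore additive there and tends to $0$
at $0$. So
$\limsup_{t\to0}\operatorname{dist}(\chi_r(t),\mu_t)\leq3\beta(r')$
for every $r'$, and we can take $\chi=\chi_r$.
\end{proof}

\section{Coherent families}\label{coh}

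\begin{definition}
A family on $[0,A]$ is a choice of vectors $x_b\in X(b)$ of norm one,
for $b\leq A$, with $x_0=I$. For $B\leq A$, set
$$\kappa_x(B)=\sup\{\norm{\omega_{x_c}[p,b]-\omega_{x_b}}:
p+b\leq c\leq B\}.$$
The family is coherent if $A$ has positive coordinates, $x_b\to I$
strongly as $b\to0$, and $\kappa_x(t\one)=O(t^{3/4})$ as $t\to0$.
\end{definition}

The family $w$ of Lemma~\ref{cont} satisfies $\kappa_w(t\one)\to0$,
since $\ip{w_pw_bw_q}{w_{p+b+q}}\to1$, but it comes with no rate of
convergence.

Given a family $x$ and $\xi\in X(b)$ of norm at most one, we write
$$\delta_x(\xi)=d(\xi,x_b)^2,\qquad f_x(a,b)=\delta_x(x_ax_b).$$
The subscript is dropped when the family is clear. On a projection,
two states differ by at most half their distance, so
$f(a,b)\leq\kappa(a+b)$ and
$\delta(x_px_bx_q)\leq\frac32\kappa(p+b+q)$. The triangle inequality
gives, for $\xi\in X(a)$ and $\xi'\in X(b)$ of norm at most one,
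\begin{equation}\label{tri}
\delta(\xi\xi')^{1/2}\leq\delta(\xi)^{1/2}+\delta(\xi')^{1/2}
+f(a,b)^{1/2}.
\end{equation}

For $\eta\in X(b)$ orthogonal to $x_b$, let
$M_\eta=\ip{\cdot}{x_b}\eta$. Suppose $\psi\in X(p+b+q)$ has norm one,
and let $\pi=x_p\otimes x_b\otimes x_q$. The operator
$I\otimes M_\eta\otimes I$ maps $\pi$ to $x_p\otimes\eta\otimes x_q$,
and its range is orthogonal to $\pi$. Splitting $\psi$ into its
components along $\pi$ and orthogonal to $\pi$, we find that
\begin{equation}\label{first}
\big|\omega_\psi[p,b](M_\eta)-\ip{\psi}{\pi}\ip{x_p\eta x_q}{\psi}\big|
\leq\norm{\eta}\,d(\psi,\pi)^2 .
\end{equation}
Take $\psi=x_{p+b+q}$ and $\kappa=\kappa(p+b+q)$. As
$\omega_{x_b}(M_\eta)=0$, we get
\begin{equation}\label{single}
\ip{x_p\eta x_q}{x_{p+b+q}}=O(\kappa\norm{\eta}).
\end{equation}
(If $\kappa\leq1/3$ then $|\ip{\psi}{\pi}|^2\geq1/2$, and otherwise
the estimate is trivial.) The implied constants here and in the next
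two lemmas are absolute.

\begin{lemma}\label{fact}
Let $\kappa=\kappa(a+b)$. Suppose $\xi\in X(a)$ and $\xi'\in X(b)$
have norm at most one, and put
$z=\max\{\delta(\xi),\delta(\xi')\}^{1/2}$. Then
\begin{align}
\ip{\xi\xi'}{x_{a+b}}&=\ip{\xi}{x_a}\ip{\xi'}{x_b}\ip{x_ax_b}{x_{a+b}}
+O(\kappa z+\kappa^{1/2}z^2),\label{mult}\\
\delta(\xi\xi')&=\delta(\xi)+\delta(\xi')+f(a,b)
+O(\kappa z+\kappa^{1/2}z^2+z^4).\label{add}
\end{align}
In particular, both errors are $O((\kappa+z^2)^{3/2})$.
\end{lemma}
\begin{proof}
Write $\xi=\ip{\xi}{x_a}x_a+\eta$ and $\xi'=\ip{\xi'}{x_b}x_b+\eta'$,
so that $\norm{\eta},\norm{\eta'}\leq z$, and expand. The terms
containing just one of $\eta,\eta'$ are $O(\kappa z)$ by
(\ref{single}). Since $\eta\otimes\eta'\perp x_a\otimes x_b$, the
remaining term is at most $z^2f(a,b)^{1/2}$. This proves (\ref{mult}).
Taking squared moduli gives (\ref{add}).
\end{proof}

Put $g(a,b)=\frac12(f(a,b)+f(b,a))$. Given units $S$ along $a$ and $T$
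along $b$, we define
\begin{equation}\label{Psi}
\Psi_x(t)=\delta(S_t)+\delta(T_t)+g(ta,tb).
\end{equation}

\begin{lemma}\label{defect}
Let $x$ be a family on $[0,B]$ and let $\kappa=\kappa(B)$.
\begin{enumerate}
\item[(i)] If $a+b+c\leq B$, then $f(a,b)+f(a+b,c)$ and
$f(b,c)+f(a,b+c)$ are both equal to
$\delta(x_ax_bx_c)+O(\kappa^{3/2})$.
\item[(ii)] If $a\leq a'$, $b\leq b'$ and $a'+b'\leq B$, then
$f(a,b)\leq f(a',b')+O(\kappa^{3/2})$.
\item[(iii)] If $\Psi$ is as in (\ref{Psi}), $A=a+b$ and $2tA\leq B$,
then
$$\Psi(2t)=2\Psi(t)+f(tA,tA)+O\big((\kappa+\Psi(t))^{3/2}\big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply (\ref{add}) to $(x_ax_b)x_c$ and to $x_a(x_bx_c)$.

For (ii), let $\psi=x_{a+b+c}\in X(a)\otimes X(b)\otimes X(c)$. Let
$Q_1,Q_2,Q_3$ be the projections $I-P_{x_a}$, $I-P_{x_b}$,
$I-P_{x_c}$, acting on the respective factors. Then
\begin{align*}
\delta(x_ax_bx_c)&\leq\norm{Q_1\psi}^2+\norm{Q_3\psi}^2
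+\norm{(I-Q_1)Q_2(I-Q_3)\psi}^2\\
&\leq f(a,b+c)+f(a+b,c)+O(\kappa^2),
\end{align*}
where (\ref{single}) was used for the last term. Comparing with (i),
we get $f(a,b)\leq f(a,b+c)+O(\kappa^{3/2})$ and
$f(b,c)\leq f(a+b,c)+O(\kappa^{3/2})$. Together these give (ii).

By (i), $f$ satisfies the $2$-cocycle identity up to
$O(\kappa^{3/2})$. So does $(a,b)\mapsto f(b,a)$, and hence so does
$g$. Up to this error,
\begin{align*}
g(2a,2b)+g(b,b)&=g(2a+b,b)+g(2a,b),\\
g(2a,b)+g(a,a)&=g(a,a+b)+g(a,b),\\
g(2a+b,b)+g(a+b,a)&=g(A,A)+g(a,b).
\end{align*}
Adding, and using the symmetry of $g$, we obtain
$$g(2a,2b)+f(a,a)+f(b,b)=2g(a,b)+f(A,A)+O(\kappa^{3/2}).$$
Use this with $ta,tb$ in place of $a,b$, and apply (\ref{add}) to
$S_{2t}=S_tS_t$ and $T_{2t}=T_tT_t$. This gives (iii).
\end{proof}

We shall improve a family by averaging restrictions over their
position. To avoid questions of measurability, fix an invariant mean
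on the discrete group $\mathbb{R}^k/\mathbb{Z}^k$. For a bounded
function $F$ of bounded support on $\mathbb{R}^k$, let
$\int F(\tau)d\tau$ be the mean of $\sum_{n\in\mathbb{Z}^k}F(\tau+n)$.
This is positive, linear and translation invariant, and it is the
usual integral when $F$ is continuous. By a \emph{density} we mean a
smooth function $\varphi\geq0$ with integral one and compact support
in $(0,\frac12)^k$. We write $\tau B=(\tau_1B_1,\ldots,\tau_kB_k)$.

\begin{lemma}\label{avg}
Let $B$ have positive coordinates, let $x$ be a family on $[0,B]$, and
let $\psi\in X(B)$ have norm one. Set
$$\sigma=\sup_{p+b\leq B}\norm{\omega_\psi[p,b]-\omega_{x_b}},\qquad
\beta=\sup_{p+b\leq B}\omega_\psi[p,b](I-P_{x_b}).$$
For a density $\varphi$ and $b\leq B/2$, define a state on $B(X(b))$
by
\begin{equation}\label{rho}
\rho_b(M)=\int\varphi(\tau)\,\omega_\psi[\tau B,b](M)\,d\tau .
\end{equation}
Then there is a family $y$ on $[0,B/2]$ with
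$\norm{\omega_{y_b}-\rho_b}\leq4\beta$ and
$$\kappa_y(sB)\leq C_\varphi s\sigma+8\beta,\qquad 0<s\leq1/2,$$
where $C_\varphi$ depends only on $\varphi$.
\end{lemma}
\begin{proof}
Let $P=P_{x_b}$. Since $\rho_b(I-P)\leq\beta$, the Schwarz inequality
yields $\zeta\perp x_b$ with $\norm{\zeta}^2\leq\beta$ and
$\rho_b(M_\eta)=\ip{\eta}{\zeta}$ for all $\eta\perp x_b$. The
functionals $\rho_b$ and $\omega_{x_b+\zeta}$ agree on the two
off-diagonal corners determined by $P$. They differ by at most $\beta$
on the corner of $P$, and by at most $2\beta$ on that of $I-P$. Thus
$y_b=(x_b+\zeta)/\norm{x_b+\zeta}$ satisfies
$\norm{\omega_{y_b}-\rho_b}\leq4\beta$.

Let $p+b\leq c\leq sB$ and write $p=\tau'B$, so that
$\tau'\leq s\one$. By translation invariance,
$$\rho_c[p,b]-\rho_b=\int(\varphi(\tau-\tau')-\varphi(\tau))
(\omega_\psi[\tau B,b]-\omega_{x_b})\,d\tau .$$
This has norm at most $C_\varphi s\sigma$, and the lemma follows.
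\end{proof}

Averaging makes the old error smaller, but it adds a new one of size
$\beta$. The point of the next proof is that Lemma~\ref{defect}(iii)
compensates for the new error by a decrease of $\Psi$.

\begin{proposition}\label{improve}
There are constants $\varepsilon_0>0$ and $C$, depending only on $k$,
with the following property. Let $S$ and $T$ be units along $a$ and
$b$, where $A=a+b$ has positive coordinates. Let $x$ be a family on
$[0,A]$ such that $\kappa_x(A)$, $\delta_x(S_t)$ and $\delta_x(T_t)$,
$0\leq t\leq1$, are all at most $\varepsilon\leq\varepsilon_0$. Then
there is a coherent family $y$ on $[0,A]$ with
$$\norm{\omega_{y_c}-\omega_{x_c}}\leq C\varepsilon\quad(c\leq A),
\qquad\kappa_y(tA)\leq C\varepsilon t^{3/4}\quad(0<t\leq1).$$
\end{proposition}
\begin{proof}
Fix a density, and let $N=2^m\geq4$ be chosen below. Put $t_n=N^{-n}$
and $A_n=t_nA$. We define families $x^n$ on $[0,A_n]$, starting with
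$x^0=x$. Given $x^n$, apply Lemma~\ref{avg} to it with $B=A_n/2$ and
$\psi=x^n_B$, and let $x^{n+1}$ be the resulting family, restricted to
$[0,A_{n+1}]$. Write
$$\kappa_n=\kappa_{x^n}(A_n),\qquad\Psi_n=\Psi_{x^n}(t_n),\qquad
F_n=f_{x^n}(A_n/2,A_n/2).$$
In this application of the lemma, $\sigma,\beta\leq\kappa_n$. Also,
$\beta$ is at most the supremum of $\delta_{x^n}(x^n_px^n_cx^n_q)$
over $p+c+q=B$. By parts (i) and (ii) of Lemma~\ref{defect}, this is
at most $2F_n+O(\kappa_n^{3/2})$. Hence there is $C_1\geq1$,
independent of $N$, such that
\begin{gather}
\kappa_{n+1}\leq C_1(\kappa_n/N+F_n+\kappa_n^{3/2}),\label{kstep}\\
\norm{\omega_{x^{n+1}_c}-\omega_{x^n_c}}\leq5\kappa_n
\qquad(c\leq A_{n+1}).\label{move}
\end{gather}
Now fix $N$ with $N^{1/4}\geq2C_1$. In the rest of the proof the
implied constants may depend on $N$. Set
$$E_n=\Psi_n+\frac{\kappa_n}{C_1N}.$$
We claim that $E_n\leq4\varepsilon N^{-3n/4}$ for all $n$, if
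$\varepsilon_0$ is small enough.

This is clear for $n=0$. Assume it up to $n$. Then
$\sum_{j\leq n}\kappa_j=O(\varepsilon)$, so (\ref{move}) and the
triangle inequality give $\Psi_{x^n}(t)=O(\varepsilon)$ for all
$t\leq t_n$. For small $\varepsilon_0$, Lemma~\ref{defect}(iii) then
shows that $\Psi_{x^n}(t)\leq\Psi_{x^n}(2t)+\kappa_n$ for
$t\leq t_n/2$. Thus $\Psi_{x^n}(t)=O(E_n)$ for
$t=t_n/2,t_n/4,\ldots,t_n/N$. Apply Lemma~\ref{defect}(iii) at these
$m$ points, and drop all the nonnegative terms $f(tA,tA)$ except the
first. We get
$$N\Psi_{x^n}(t_{n+1})\leq\Psi_n-F_n+O(E_n^{3/2}).$$
By (\ref{move}), passing from $x^n$ to $x^{n+1}$ changes the square
roots of the values of $\delta$ and $f$ in $\Psi(t_{n+1})$ by
$O(\kappa_n)$. So the same bound holds for $N\Psi_{n+1}$. Adding
(\ref{kstep}), divided by $C_1$, cancels $F_n$:
$$NE_{n+1}\leq\Psi_n+\kappa_n/N+O(E_n^{3/2})
\leq C_1E_n+O(E_n^{3/2}).$$
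For small $\varepsilon_0$ this is at most $2C_1E_n\leq N^{1/4}E_n$,
which proves the claim.

For $c\neq0$ put $y_c=x^n_c$, where $n$ is the largest integer with
$c\leq A_n$, and put $y_0=I$. By (\ref{move}),
$\norm{\omega_{y_c}-\omega_{x^n_c}}=O(\varepsilon N^{-3n/4})$ for all
$n$ and all $c\leq A_n$. Both estimates in the statement follow.

Finally, $\Psi_n\to0$ and (\ref{tri}) give
$\delta_y(S_{t_n}T_{t_n})\to0$. Since
$\norm{S_{t_n}T_{t_n}-w_{A_n}}\to0$, we have
$d(y_{A_n},w_{A_n})\to0$. Restricting the two states, and recalling
that $\kappa_y(A_n)$ and $\kappa_w(A_n)$ tend to $0$, we get
$d(y_c,w_c)\to0$ as $c\to0$. Multiply each $y_c$, for $c$ near $0$, by
a scalar of modulus one so that $\ip{y_c}{w_c}\geq0$. Then $y_c\to I$
strongly.
\end{proof}

We say that a unit $R$ along $a$ is \emph{tangent} to a coherent
family $x$ if $\delta_x(R_t)=o(t)$ as $t\to0$.

\begin{proposition}\label{tangent}
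Let $x$ be a coherent family, let $a$ and $b$ be spatial, and let
$c\leq A=a+b$. Then $\sup_{p,q\leq tA}f(p,q)=o(t)$, and some unit
along $c$ is tangent to $x$.
\end{proposition}
\begin{proof}
Choose units along $a$ and $b$, and put $s_n=2^{-n}$. Only large $n$
are considered. Since $\Psi(t)\to0$, Lemma~\ref{defect}(iii) gives
$\Psi(s_{n-1})\geq1.9\,\Psi(s_n)-O(s_n^{9/8})$. As $1.9>2^{3/4}$, it
follows that $\Psi(s_n)=O(s_n^{3/4})$. Using the lemma again,
$$\Psi(s_{n-1})=2\Psi(s_n)+f(s_nA,s_nA)+O(s_n^{9/8}).$$
Multiplying by $2^{n-1}$ and summing, we obtain
$\sum2^nf(s_nA,s_nA)<\infty$. By Lemma~\ref{defect}(ii), this proves
the first assertion, and also that $\sum2^nf_n<\infty$, where
$f_n=f(s_nc,s_nc)$.

For $m\geq n$, let $Y_{n,m}=(x_{s_mc})^{2^{m-n}}\in X(s_nc)$. By
(\ref{add}), there is $C'$ such that
$$\delta(Y_{n-1,m})\leq2\delta(Y_{n,m})+f_n+C's_n^{9/8}$$
whenever $\delta(Y_{n,m})\leq s_n$. Put
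$r_n=\sum_{j>n}2^j(f_j+C's_j^{9/8})$, which tends to $0$. Since
$\delta(Y_{m,m})=0$, downward induction gives
$\delta(Y_{n,m})\leq r_ns_n$ as long as $r_n\leq1$. Along a
subsequence of $m$, each $Y_{n,m}$ converges weakly in $X(s_nc)$ to
some $Y_n$. Tensor products of weakly convergent sequences converge
weakly, so $Y_{n+1}^2=Y_n$. Therefore $R_{js_n}=Y_n^j$ defines a
semigroup over the nonnegative dyadic rationals, with $R_t\in X(tc)$,
$\norm{R_t}\leq1$ and $\delta(R_{s_n})=o(s_n)$. Expanding a dyadic $t$
in binary and using (\ref{tri}) repeatedly,
$$\delta(R_t)^{1/2}\leq\sum_{s_n\leq t}o(s_n^{1/2})=o(t^{1/2}).$$

In particular, $\mu_tR_t\to I$ strongly for suitable
$\mu_t\in\mathbb{T}$. By the semigroup law, $\mu$ satisfies the
hypothesis of Lemma~\ref{phase}. After multiplying $R$ by a character,
we have $R_t\to I$ strongly, so $R$ extends to a strongly continuous
semigroup over $\mathbb{R}_+$. By Lemma~\ref{cont}(i), it is a unit
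along $c$. For real $t$, apply (\ref{tri}) to $R_t=R_sR_{t-s}$ and let
the dyadic number $s$ increase to $t$. This gives $\delta(R_t)=o(t)$.
The unit is normalized, because $1-\norm{R_t}^2\leq\delta(R_t)$.
\end{proof}

\begin{corollary}\label{spatial}
A vector $a\in\Rp$ is spatial if and only if $\bfe_i$ is spatial for
every $i$ with $a_i>0$. If all the $\bfe_i$ are spatial, there is a
coherent family.
\end{corollary}
\begin{proof}
Let $S$ and $T$ be units along $a$ and $b$, and suppose that $a+b$ has
positive coordinates. For small $r$, Proposition~\ref{improve} applies
to $ra$, $rb$, the units $S_{rt}$, $T_{rt}$ and the family $w$. So a
coherent family exists and, by Proposition~\ref{tangent}, every
$c\leq a+b$ is spatial. The last conclusion holds for any spatial $a$
and $b$, since we may discard the coordinates in which $a+b$ vanishes.
As $0$ is spatial, and positive multiples of spatial vectors are
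spatial, the corollary follows.
\end{proof}

\section{The index formula}\label{index}

By Corollary~\ref{spatial}, in order to compute $\ind(a)$ we may
discard the coordinates that are not spatial. In this section we
assume that all the $\bfe_i$ are spatial and we fix a coherent family
$x$. For $\xi\in X(b)$, write $\xi^\perp=(I-P_{x_b})\xi$.

For each $a$, we take the reference unit $R=R^a$ along $a$ to be
tangent to $x$. Then $\norm{P_{R_t}-P_{x_{ta}}}=o(t^{1/2})$. By
(\ref{cov}), for units $S,T$ along $a$, the inner product of
$(I-P_{R_t})S_t$ and $(I-P_{R_t})T_t$ is $t\ip{[S]}{[T]}+o(t)$. Hence
\begin{equation}\label{unitip}
\ip{[S]}{[T]}=\lim_{t\to0}t^{-1}\ip{S_t^\perp}{T_t^\perp},
\qquad\delta_x(T_t)=O(t).
\end{equation}

Let $y$ be another coherent family and let $T$ be a unit along $a$
that is tangent to $y$. Then $T_t=\lambda_ty_{ta}+o(t^{1/2})$ with
$\lambda_t\to1$, so
\begin{equation}\label{yT}
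y_{ta}^\perp=T_t^\perp+o(t^{1/2}).
\end{equation}
Thus $[y]_a:=[T]\in K_a$ does not depend on the choice of $T$, and
\begin{equation}\label{famip}
\ip{[y]_a}{[y']_a}=\lim_{t\to0}t^{-1}\ip{y_{ta}^\perp}{(y'_{ta})^\perp}.
\end{equation}

\begin{lemma}\label{linear}
Let $y$ and $y'$ be coherent. Uniformly for $b,c\leq t\one$, we have
$\norm{y_b^\perp}=O(t^{1/2})$ and
\begin{equation}\label{leibniz}
y_{b+c}^\perp=y_b^\perp\otimes x_c+x_b\otimes y_c^\perp+o(t^{1/2}).
\end{equation}
Moreover,
$\ip{[y]_a}{[y']_a}=\sum_ia_i\ip{[y]_{\bfe_i}}{[y']_{\bfe_i}}$ for all
$a\in\Rp$.
\end{lemma}
\begin{proof}
By (\ref{famip}), $d(y_{t\one},x_{t\one})=O(t^{1/2})$. Restricting the
two states and using coherence, we get
$\norm{y_b^\perp}=d(y_b,x_b)=O(t^{1/2})$. By
Proposition~\ref{tangent}, $y_{b+c}=\lambda\,y_b\otimes y_c+o(t^{1/2})$
with $\lambda\to1$, and
$\norm{P_{x_{b+c}}-P_{x_b\otimes x_c}}=o(t^{1/2})$. Now
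$$(I-P_{x_b\otimes x_c})(y_b\otimes y_c)=
\ip{y_c}{x_c}\,y_b^\perp\otimes x_c+\ip{y_b}{x_b}\,x_b\otimes y_c^\perp
+y_b^\perp\otimes y_c^\perp,$$
and the two coefficients tend to $1$. This proves (\ref{leibniz}). The
two summands there are orthogonal, so (\ref{famip}) is additive in
$a$. It is also positively homogeneous in $a$.
\end{proof}

It remains to show that there are enough coherent families. The next
lemma produces one from any vector close to $x_B$, and identifies its
tangent units. Write $\one'=\one-\bfe_1$.

\begin{lemma}\label{lift}
Fix a density $\varphi$. For each small $L>0$, let
$B_L=L\bfe_1+\ell\one'$, where $0<\ell=\ell(L)\leq L$, and let
$\psi_L\in X(B_L)$ have norm one, with $\delta_x(\psi_L)=O(L)$. Define
$\rho^L_b$ from $\psi_L$ by (\ref{rho}). Then, for small $L$, there
are coherent families $y^L$ with the following properties, for every
$a$ such that $La\leq B_L$ for all $L$.
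\begin{enumerate}
\item[(i)] $\norm{[y^L]_a}$ stays bounded as $L\to0$.
\item[(ii)] For each unit $T$ along $a$ there is $C$ such that, for
all $0<s\leq1/2$,
$$\limsup_{L\to0}\Big|\ip{[T]}{[y^L]_a}
-\frac1{sL}\,\rho^L_{sLa}(M_{T_{sL}^\perp})\Big|\leq Cs^{1/4}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $L$. All the implied constants are independent of
$L$, $s$ and $t$. For $p+b+q=B$, Proposition~\ref{tangent} and
(\ref{tri}) give $d(\psi,x_p\otimes x_b\otimes x_q)=O(L^{1/2})$. So
Lemma~\ref{avg} applies with $\sigma=O(L^{1/2})$ and $\beta=O(L)$. It
yields a family $y'$ on $[0,B/2]$ with
$$\norm{\omega_{y'_b}-\rho_b}=O(L),\quad d(y_b',x_b)=O(L^{1/2}),\quad
\kappa_{y'}(sB)=O(sL^{1/2}+L).$$
Apply Proposition~\ref{improve} to $y'$ on $[0,L^{1/2}B]$, with
$\varepsilon=O(L)$ and with the units $R^{\bfe_1}$ and $R^{\one'}$,
run at the speeds $L^{3/2}$ and $L^{1/2}\ell$. Let $y$ be the
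resulting family on this box, extended by $y'$ to the rest of
$[0,B/2]$. Then $y$ is coherent and, considering $s\leq L^{1/2}$ and
$s\geq L^{1/2}$ separately,
\begin{equation}\label{ybounds}
\norm{\omega_{y_b}-\rho_b}=O(L),\quad d(y_b,x_b)=O(L^{1/2}),\quad
\kappa_y(sB)=O(L^{1/2}s^{3/4}).
\end{equation}

Let $T$ be a unit along $a$. For $t=sL\leq L/2$, put
$z(t)=\delta_y(T_t)^{1/2}$. We claim that
\begin{equation}\label{zbound}
z(t)^2=O(t).
\end{equation}
By (\ref{unitip}) and (\ref{ybounds}), $z(t)^2=O(L)$, which settles
the case $s\geq1/4$. For $s\leq1/4$ we use (\ref{add}) for the family
$y$, where $\kappa=\kappa_y(2ta)=O(L^{1/2}s^{3/4})$. For small $L$ it
gives $z(2t)^2\geq1.8\,z(t)^2-O(\kappa^2)$. As $1.8>2^{3/4}$, we
conclude that $z(t)^2=O(Ls^{3/4})$. The error in (\ref{add}) is
therefore $O(Ls^{9/8})$, and
$$\frac{z(t)^2}{t}\leq\frac{z(2t)^2}{2t}+O(s^{1/8}).$$
Iterating this proves (\ref{zbound}). Applied to $R=R^a$, it shows
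that $\norm{y_{ta}^\perp}=O(t^{1/2})$ uniformly in $L$. This gives
(i).

For (ii), consider the ratio
$h(t)=\ip{T_t}{y_{ta}}/\ip{R_t}{y_{ta}}$. Apply (\ref{mult}) to its
numerator and denominator. The factor $\ip{y_{ta}y_{ta}}{y_{2ta}}$,
whose modulus is close to one, cancels. By (\ref{zbound}),
\begin{equation}\label{hdouble}
h(2t)=h(t)^2+O(ts^{1/4}).
\end{equation}
On the other hand, suppressing the subscripts $t$ and $ta$,
\begin{gather*}
\ip{T}{y}=\ip{T}{x}\ip{x}{y}+\ip{T^\perp}{y^\perp},\qquad
\ip{R}{y}=\ip{R}{x}\ip{x}{y}+o(t),\\
\ip{T}{x}/\ip{R}{x}=\ip{T}{R}+o(t)=1+t\,c(T,R)+o(t).
\end{gather*}
Here $\ip{R}{x}\to1$, $|\ip{x}{y}|^2=1-O(t)$ and
$\ip{T^\perp}{y^\perp}=O(t)$. Since
$\omega_y(M_{T^\perp})=\ip{y}{x}\ip{T^\perp}{y^\perp}$, we obtain
\begin{equation}\label{hexp}
G(t):=\frac{h(t)-1}{t}=c(T,R)+t^{-1}\omega_{y_{ta}}(M_{T_t^\perp})+o(1)
\end{equation}
as $t\to0$, uniformly in $L$. In particular $G$ is bounded, and
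(\ref{hdouble}) becomes $G(2t)=G(t)+O(s^{1/4})$. For fixed $L$,
(\ref{hexp}) shows that $G(t)\to c(T,R)+\ip{[T]}{[y]_a}$ as $t\to0$.
Summing over the points $2^{-n}sL$, we see that $G(sL)$ is within
$O(s^{1/4})$ of this limit. Finally, use (\ref{hexp}) at $t=sL$.
Replacing $\omega_{y_{ta}}$ by $\rho_{ta}$ there makes an error
$O(Lt^{-1/2})$, which tends to $0$ with $L$ for fixed $s$.
\end{proof}

\begin{theorem}\label{main}
Let $\Theta$ be a CP-semigroup over $\Rp$ for which
$\bfe_1,\ldots,\bfe_k$ are spatial. There are positive operators
$J_1,\ldots,J_k$ on $K=K_\one$, with sum $I$, such that
$$\ind(a)=\rank(a_1J_1+\cdots+a_kJ_k)\qquad\text{for all }a\in\Rp .$$
\end{theorem}
\begin{proof}
We first show that the vectors $[y]_a$, for $y$ coherent, span a dense
subspace of $K_a$.

Let $a=\bfe_1$ and let $S$ be a unit along $a$. By Lemma~\ref{cont},
for each small $L$ there is $0<\ell\leq L$ such that
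$\norm{S_Lx_{\ell\one'}}\geq\norm{S_L}-L^2$ and
$$\norm{x_{p'}S_Lx_{q'}-S_Lx_{\ell\one'}}\leq L^2
\qquad\text{whenever }p'+q'=\ell\one'.$$
Let $\psi_L=S_Lx_{\ell\one'}/\norm{S_Lx_{\ell\one'}}$. By (\ref{tri})
and (\ref{unitip}), $\delta_x(\psi_L)=O(L)$. Fix $s$ and let $t=sL$.
Suppose that $p=p_1\bfe_1+p'$, with $p_1+t\leq L$ and
$p'+q'=\ell\one'$. The elementary tensor
$$x_{p'}S_{p_1}\otimes S_t\otimes S_{L-p_1-t}\,x_{q'}$$
has factors of norm at most one, and its inner product with $\psi_L$
is $1-o(L)$, uniformly in $p$. Hence it is within $o(L^{1/2})$ of
$\psi_L$, and
$\norm{\omega_{\psi_L}[p,t\bfe_1]-\omega_{S_t}}=o(L^{1/2})$. By
(\ref{unitip}), for every unit $T$ along $\bfe_1$,
$$t^{-1}\rho^L_{t\bfe_1}(M_{T_t^\perp})
=t^{-1}\ip{S_t}{x_{t\bfe_1}}\ip{T_t^\perp}{S_t^\perp}+o(1)
\longrightarrow\ip{[T]}{[S]}$$
as $L\to0$. Since $s$ is arbitrary, Lemma~\ref{lift} shows that
$[y^L]_{\bfe_1}\to[S]$ weakly. This proves the assertion for
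$\bfe_1$.

For general $a$, apply this to the first coordinate of the semigroup
$\tilde\Theta_{(r,b)}=\Theta_{ra+b}$ over $\mathbb{R}_+^{1+k}$. It
shows that $K_a$ is the closed span of the differences $[T]-[T']$,
where $T$ and $T'$ are tangent along $(1,0)$ to coherent families for
$\tilde\Theta$. (Such differences do not depend on the reference
unit.) If $\tilde y$ is coherent for $\tilde\Theta$, then
$y_b=\tilde y_{(0,b)}$ is coherent for $\Theta$. The vector states of
$\tilde y_{(t,0)}$ and $y_{ta}$ are both within $O(t^{3/4})$ of the
restriction of $\omega_{\tilde y_{(t,ta)}}$ to the first factor of
$X(ta)\otimes X(ta)$. So a unit that is tangent to $\tilde y$ along
$(1,0)$ is tangent to $y$ along $a$, and the assertion follows.

By Lemma~\ref{linear}, the positive definite kernels
$\ip{[y]_{\bfe_i}}{[y']_{\bfe_i}}$ add up to
$\ip{[y]_\one}{[y']_\one}$. They therefore define positive operators
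$J_i$ on $K$ with sum $I$. For $J(a)=\sum a_iJ_i$, the same lemma
gives
\begin{equation}\label{J}
\ip{J(a)[y]_\one}{[y']_\one}=\ip{[y]_a}{[y']_a}.
\end{equation}
Thus $J(a)^{1/2}[y]_\one\mapsto[y]_a$ extends to a unitary from the
closure of the range of $J(a)$ onto $K_a$.
\end{proof}

\begin{theorem}\label{comm}
If the maps $\Theta_a$ are endomorphisms, then the operators
$J_1,\ldots,J_k$ defined by (\ref{J}) commute.
\end{theorem}
\begin{proof}
We shall attach to each $h\in K$ a function $F^h$ satisfying
$\partial_iF^h=\partial_\one F^{J_ih}$, and compare mixed derivatives.

Let $\mathcal{D}$ be the space of finite sums
$\eta_b=\sum\lambda_j(y^j_b)^\perp$, defined for $b$ near $0$, where
the $y^j$ are coherent. Put $[\eta]=\sum\lambda_j[y^j]_\one$. These
vectors are dense in $K$. Each $\eta\in\mathcal{D}$ satisfies
(\ref{leibniz}). As the summands there are orthogonal, (\ref{famip})
gives
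\begin{equation}\label{etabound}
\norm{\eta_b}\leq t^{1/2}\norm{[\eta]}+o(t^{1/2})\qquad(b\leq t\one).
\end{equation}
Fix $\zeta\in\mathcal{D}$ and set
$$\xi_L=x_{L\one/8}\,\zeta_{L\one/8}\,x_{3L\one/4},\qquad
\psi_L=\frac{x_{L\one}+\xi_L}{\norm{x_{L\one}+\xi_L}}.$$
Then $\norm{\xi_L}=O(L^{1/2})$ and $\delta_x(\psi_L)=O(L)$. For
$\eta\in\mathcal{D}$ and $\tau\in[0,\one]$, define
$$F_L^\eta(\tau)=L^{-1}\ip{\eta_{L\tau}\,x_{L(\one-\tau)}}{\xi_L}.$$
By (\ref{leibniz}), and because $\norm{x_bx_c-x_{b+c}}\to0$,
\begin{equation}\label{incr}
F_L^\eta(\tau+\tau')-F_L^\eta(\tau)=
L^{-1}\ip{x_{L\tau}\,\eta_{L\tau'}\,x_{L(\one-\tau-\tau')}}{\xi_L}+o(1)
\end{equation}
as $L\to0$, uniformly for $\tau,\tau'\geq0$ with $\tau+\tau'\leq\one$.
By (\ref{etabound}), this is at most
$C\norm{[\eta]}(\max_i\tau_i')^{1/2}+o(1)$ in modulus, where $C$
depends only on $\zeta$. Also $F_L^\eta(0)=0$. Fix an ultrafilter on
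$(0,\infty)$ converging to $0$. Along it, $F_L^\eta$ converges
uniformly to a continuous function bounded by $C\norm{[\eta]}$. The
limit depends only on $[\eta]$, and linearly. So we obtain a bounded
linear map $h\mapsto F^h$ from $K$ to $C([0,\one])$.

Let $p+b+q=L\one$ and $\pi=x_p\otimes x_b\otimes x_q$. Then
$\ip{\psi_L}{\pi}\to1$, $d(\psi_L,\pi)^2=O(L)$ and
$d(x_{L\one},\pi)=o(L^{1/2})$, uniformly. For $\eta'\perp x_b$,
(\ref{first}) therefore gives
\begin{equation}\label{pair}
\omega_{\psi_L}[p,b](M_{\eta'})=\ip{x_p\eta'x_q}{\xi_L}
+o(L^{1/2})\norm{\eta'}.
\end{equation}
Given a density $\varphi$, let $y^L$ be the families of
Lemma~\ref{lift}, with $\ell=L$. Let $\gamma\in K$ be the weak limit
of $[y^L]_\one$ along the ultrafilter. Let $a\leq\one$ and $h=[\eta]$.
Apply Lemma~\ref{lift}(ii) to units along $a$ that are tangent to the
families $y^j$ occurring in $\eta$. By (\ref{J}), (\ref{pair}),
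(\ref{yT}) and (\ref{incr}),
$$\ip{J(a)h}{\gamma}=\int\varphi(\tau)\,
\frac{F^h(\tau+sa)-F^h(\tau)}{s}\,d\tau+O(s^{1/4}).$$
Letting $s\to0$, we get
$\ip{J(a)h}{\gamma}=-\int(\partial_a\varphi)F^h\,d\tau$, where
$\partial_a=\sum a_i\partial_i$. By continuity this holds for all
$h\in K$. The left side is the same for the pairs $(a,h)=(\bfe_i,h)$
and $(\one,J_ih)$. Since the densities span the test functions,
$$\partial_iF^h=\partial_\one F^{J_ih}$$
as distributions on $(0,\frac12)^k$. Hence
$\partial_j\partial_iF^h=\partial_\one^2F^{J_jJ_ih}$. For
$h'=(J_iJ_j-J_jJ_i)h$ it follows that $\partial_\one^2F^{h'}=0$. As
$F^{h'}$ is continuous, $t\mapsto F^{h'}(t\one)$ is affine on
$(0,\frac12)$.

We now use the hypothesis, which makes multiplication unitary. For
$t\leq1/8$, the vector $\xi_L$ is within $o(L^{1/2})$ of
$x_{tL\one}X((1-t)L\one)$, while $\eta_{tL\one}\perp x_{tL\one}$. So
$F^\eta_L(t\one)\to0$. By (\ref{incr}),
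$F_L^\eta(\one/4)=L^{-1}\ip{\eta_{L\one/8}}{\zeta_{L\one/8}}+o(1)$.
Thus, for every $h''\in K$,
$$F^{h''}(t\one)=0\quad(t\leq1/8),\qquad
F^{h''}(\one/4)=\tfrac18\ip{h''}{[\zeta]}.$$
Since $F^{h'}$ is affine on the diagonal, $\ip{h'}{[\zeta]}=0$. But
$\zeta\in\mathcal{D}$ was arbitrary, so $h'=0$.
\end{proof}

\section{Examples}\label{ex}

The kernel of $\sum a_iJ_i$ is the intersection of the kernels of the
$J_i$ with $a_i>0$. By Theorem~\ref{main}, all the indices are
therefore recorded by the \emph{index function}
$$r(u)=\ind(\bfe(u)),\qquad u\subseteq\{1,\ldots,k\}.$$

\subsection{The case of bounded generators}

Let $K_1,\ldots,K_k$ be closed subspaces of a separable Hilbert space,
with projections $P_i$, and write $P(a)=\sum a_iP_i$. Let
$\lambda_1,\lambda_2,\ldots$ be an orthonormal basis of that space and
let $\lambda_0=0$. Take $H$ with an orthonormal basis indexed by
$0,1,2,\ldots$ accordingly. Put $G_{mn}=\ip{P(a)\lambda_m}{\lambda_n}$
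and let $\Theta_a$ be Schur multiplication by the matrix
$$\exp\big(G_{mn}-\tfrac12G_{mm}-\tfrac12G_{nn}\big).$$
This is a unital CP-semigroup over $\Rp$. Its generator along $a$ is
bounded and has the form
$$M\mapsto\sum_jV_jMV_j^*+ZM+MZ^*,\qquad
V_j=\operatorname{diag}\big(\ip{P(a)^{1/2}\lambda_m}{\epsilon_j}\big)_m,$$
where $\{\epsilon_j\}$ is an orthonormal basis for the closure of the
range of $P(a)$. No nontrivial $\ell^2$-combination of the $V_j$ is a
scalar. In this situation \cite[Theorem 2.3]{A4} says that the
semigroup is spatial and that its index is the number of the $V_j$,
which is $\rank P(a)$. Together with Theorem~\ref{main}, this proves
the following.

\begin{corollary}\label{cpcase}
A function $r$ is the index function of $k$ commuting spatial unital
CP-semigroups if and only if there are closed subspaces
$K_1,\ldots,K_k$ of a separable Hilbert space with
$r(u)=\dim\bigvee_{i\in u}K_i$ for all $u$.
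\end{corollary}

In particular, the index is always submodular:
$r(u\cup v)+r(u\cap v)\leq r(u)+r(v)$.

\subsection{The case of endomorphisms}

For each nonempty $v\subseteq\{1,\ldots,k\}$, choose
$n_v\in\{0,1,\ldots,\aleph_0\}$. Let $\alpha^v$ be the CCR flow of
index $n_v$ (the identity semigroup if $n_v=0$), and set
$$\Theta_a=\bigotimes_v\alpha^v_{a(v)},\qquad a(v)=\sum_{i\in v}a_i.$$
By the addition formula \cite{A2}, the index function is
\begin{equation}\label{cover}
r(u)=\sum_{v\cap u\neq\emptyset}n_v .
\end{equation}

\begin{corollary}\label{ecase}
A function $r$ is the index function of $k$ commuting spatial
$E_0$-semigroups if and only if it has the form (\ref{cover}). For
integer valued $r$, this holds if and only if $r(\emptyset)=0$ and $r$
satisfies (\ref{alt}).
\end{corollary}
\begin{proof}
We have just realized (\ref{cover}). Conversely, by
Theorem~\ref{comm}, the range projections $P_i$ of the $J_i$ commute.
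Then (\ref{cover}) holds with
$n_v=\rank\prod_{i\in v}P_i\prod_{i\notin v}(I-P_i)$.

For integer valued $r$ with $r(\emptyset)=0$, (\ref{cover}) is
equivalent to
$r(\{1,\ldots,k\})-r(u^c)=\sum_{\emptyset\neq v\subseteq u}n_v$ for
all $u$. By M\"obius inversion this system has a unique solution, in
which $n_v$ is the left side of (\ref{alt}).
\end{proof}

\subsection{The case $k=2$}

\begin{corollary}
Let $\Phi$ and $\Phi'$ be commuting CP-semigroups of indices $m$ and
$n$. The index $l$ of $\{\Phi_{at}\Phi'_{bt}\}$ is the same for all
$a,b>0$, and $\max\{m,n\}\leq l\leq m+n$. Every triple of nonnegative
integers satisfying these inequalities occurs for a pair of
$E_0$-semigroups.
\end{corollary}
\begin{proof}
If one of the semigroups is not spatial, use Corollary~\ref{spatial}.
Otherwise use Theorem~\ref{main}. For the last assertion take
$n_{\{1\}}=l-n$, $n_{\{2\}}=l-m$ and $n_{\{1,2\}}=m+n-l$ in
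(\ref{cover}).
\end{proof}

This applies to the dilations considered in \cite{Sh2}. If $\alpha$
and $\beta$ commute and are of types $\mathrm{I}_m$ and
$\mathrm{I}_n$, then all the products $\{\alpha_{at}\beta_{bt}\}$,
$a,b>0$, are spatial and share an index between $\max\{m,n\}$ and
$m+n$.

\subsection{The case $k=3$}

For three commuting $E_0$-semigroups of finite index, (\ref{alt}) with
$v=\{1,2,3\}$ reads
$$\ind(\alpha\beta)+\ind(\beta\gamma)+\ind(\alpha\gamma)\leq
\ind(\alpha)+\ind(\beta)+\ind(\gamma)+\ind(\alpha\beta\gamma).$$
This fails for CP-semigroups. In Subsection~\ref{ex}.1, take three
distinct lines in $\mathbb{C}^2$. We get three commuting unital
CP-semigroups on $M_3(\mathbb{C})$ for which the left side is $6$ and
the right side is $5$. Consequently, there are no three commuting
$E_0$-semigroups whose seven products are cocycle conjugate to the
minimal dilations of the corresponding products of these
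CP-semigroups.

\end{document}
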